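\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\LD}{\mathcal{L}^e_D}

\title{An Elementary Proof of the Spectral Criterion for Equivalence of Gaussian Random Fields with Stationary Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Safikhani and Xiao (2019), which deduces the equivalence of two Gaussian random fields with stationary increments from the tails of their spectral densities. The proof compares the square roots of the densities, needs no operator theory, and handles low and high frequencies in one estimate. It also weakens the integrability hypothesis and shows that the assumed comparison of norms is automatic.
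\end{abstract}

\section{Introduction}

When two Gaussian random fields (GRFs) have equivalent laws on a bounded region, no amount of data from that region can tell them apart with certainty. Criteria for equivalence therefore limit which covariance parameters can be estimated, and they explain why a misspecified covariance may still predict well; see \citet{Stein1999} and \citet{Zhang}.

The general theory goes back to \citet{Feldman} and \citet{Hajek}. For stationary fields with spectral densities $f_0$ and $f_1$, where $f_0$ is suitably regular, a standard sufficient condition is
\begin{equation}\label{classical}
\int_{|\lambda|>k}\Big(\frac{f_1(\lambda)-f_0(\lambda)}{f_0(\lambda)}\Big)^2\,d\lambda<\infty
\quad\text{for some }k>0;
\end{equation}
see \citet[Chapter III]{IR} and \citet{SY}. Nonstationary versions were obtained by \citet{Stein2004} for power law models and by \citet{vZ2007,vZ2008} for processes with stationary increments on the line. \citet{SX} treated possibly anisotropic GRFs with stationary increments on $\R^d$. Their main theorem (Theorem 3.5; we use the arXiv numbering) involves a version of \eqref{classical} weighted by a reproducing kernel, and it leads to \eqref{classical} itself (their Theorem 3.6).

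Their proof builds a Hilbert space of entire functions and its tensor square, starting from an estimate of \citet{Xiao}. It rewrites the Feldman--H\'ajek criterion in these spaces, shows that a certain Hilbert--Schmidt operator does not have the eigenvalue $1$, and removes the low frequencies by a separate equivalence theorem. Operators also underlie the recent criterion of \citet{Zhao} for processes on the line, and the short argument of \citet{Castruccio} for stationary fields. In the latter, both densities are comparable to $(1+|\lambda|)^{-2\beta}$ on all of $\R^d$, so neither the low frequencies nor the eigenvalue $1$ present a problem.

Our purpose is to prove both theorems of Safikhani and Xiao directly. Two observations shorten the work. The first is to use $\sqrt{f_1}-\sqrt{f_0}$ in place of $(f_1-f_0)/f_0$. The main estimate is then the triangle inequality, and since $(\sqrt{f_1}-\sqrt{f_0})^2\le f_0+f_1$, the low frequencies need not be removed. The second is that a single absorption inequality (Lemma \ref{absorb}) replaces both the analysis of the eigenvalue $1$ and the estimate of \citet{Xiao}.

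The other ingredients are classical. Bounding the entropy distance of finite-dimensional distributions after simultaneous diagonalization is the method of \citet{Hajek}; see also \citet[Chapter III]{IR}. Controlling sums of squares of orthonormal functions through a multiplier of exponential type comes from the stationary theory \citep{SY}, and is used in \citet[Lemma 3]{vZ2008} and \citet[Lemma 3.1]{SX}. We prove what we need of both. Beyond basic measure theory and Fourier analysis, we quote only the Paley--Wiener theorem, and only to restate hypothesis (C2) below.

Section \ref{pr} sets up the notation and proves the estimates in the frequency domain. Section \ref{mr} proves the equivalence theorems. Section \ref{app}, on which nothing else depends, applies them to anisotropic models.

\section{Preliminary}\label{pr}

Put $e_t(\lambda)=e^{i\langle t,\lambda\rangle}-1$ and $m(\lambda)=\min\{1,|\lambda|^2\}$, so that $|e_t|^2\le(4+|t|^2)\,m$. By a \emph{weight} we mean a measurable function $f\ge0$ on $\R^d$ such that
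\begin{equation}\label{weight}
f>0\ \text{ almost everywhere},\qquad \int_{\R^d} m f\,d\lambda<\infty .
\end{equation}
A centered real GRF $X=\{X_t:t\in\R^d\}$ with stationary increments and $X_0=0$ has \emph{positive spectral density} $f$ if $f$ is an even weight and
\begin{equation}\label{cov}
\mathbf{E}(X_tX_s)=\int_{\R^d}e_t\,\overline{e_s}\,f\,d\lambda,\qquad s,t\in\R^d .
\end{equation}
All GRFs in this paper are of this kind.

\begin{definition}
Two GRFs are \emph{equivalent on} $D\subset\R^d$ if their laws on the product $\sigma$-field of $\R^D$ have the same null sets. They are \emph{locally equivalent} if this holds for every bounded $D$.
\end{definition}

Fix a bounded set $D$, and let $\LD$ be the complex linear span of $\{e_t:t\in D\}$. For a weight $f$, define
\[
\|\phi\|_f^2=\int_{\R^d}|\phi|^2f\,d\lambda,\qquad
K_f(\lambda)=\sup\big\{|\phi(\lambda)|^2:\ \phi\in\LD,\ \|\phi\|_f\le1\big\}.
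\]
The function $K_f:\R^d\to[0,\infty]$ is lower semicontinuous, hence measurable, and $|\phi|^2\le K_f\|\phi\|_f^2$ for $\phi\in\LD$. If $\phi_1,\dots,\phi_n\in\LD$ are orthonormal in $L^2(f)$, the choice $\phi=\sum_j\overline{\phi_j(\lambda)}\,\phi_j$ gives
\begin{equation}\label{bessel}
\sum_{j=1}^n|\phi_j(\lambda)|^2\le K_f(\lambda).
\end{equation}
Note that $K_f(\lambda)$ is the squared norm of evaluation at $\lambda$. For $D=[-T,T]^d$ it is therefore the diagonal value $K_T(\lambda,\lambda)$ of the reproducing kernel of the completion of $\LD$, which appears in \citet{SX}. We shall not need the completion.

The two regularity conditions of \citet{SX} are as follows.
\begin{itemize}
\item[(C1)] For some $c,\eta>0$, we have $f(\lambda)\ge c|\lambda|^{-\eta}$ outside a ball.
\item[(C2)] Outside a ball of $\R^d$, we have $f\asymp|\phi_0|^2$, where $\phi_0$ is an entire function on $\mathbb{C}^d$ of finite exponential type.
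\end{itemize}
Here $\asymp$ means comparability up to positive constant factors, and finite exponential type means $|\phi_0(z)|\le ae^{b|z|}$ for some $a,b$. We write $\widehat u(\lambda)=\int e^{i\langle x,\lambda\rangle}u(x)\,dx$. The Paley--Wiener theorem \citep[Theorem 3.4.2]{Ronkin} says that an entire function of finite exponential type which is square integrable on $\R^d$ equals $\widehat u$ for some $u\in L^2(\R^d)$ with bounded support. Below, $C$ denotes finite constants that do not depend on $\phi$ or $\lambda$.

Our first lemma compares the norms given by two weights.

\begin{lemma}\label{absorb}
Let $w$ and $f$ be weights such that $\int_{\{f<\varepsilon w\}}K_w\,w\,d\lambda<\infty$ for some $\varepsilon>0$. Then $\|\phi\|_w\le C\|\phi\|_f$ for all $\phi\in\LD$.
\end{lemma}

\begin{proof}
As $\varepsilon\downarrow0$, the sets $\{f<\varepsilon w\}$ decrease to a null set. By dominated convergence we may choose $\varepsilon$ so that the integral is at most $1/2$. Then
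\[
\|\phi\|_w^2=\int_{\{f\ge\varepsilon w\}}|\phi|^2w\,d\lambda+\int_{\{f<\varepsilon w\}}|\phi|^2w\,d\lambda
\le\frac1\varepsilon\|\phi\|_f^2+\frac12\|\phi\|_w^2 .
\]
The last term is finite and can be subtracted from both sides.
\end{proof}

The next lemma gives the bounds on $K_f$ both near the origin and at infinity.

\begin{lemma}\label{mult}
Let $f$ be a weight, and let $u\in L^2(\R^d)$ be nonzero with bounded support. If $|\widehat u|^2\le Cf$ outside a ball, then $K_f\,|\widehat u|^2\le Cm$ on $\R^d$.
\end{lemma}

\begin{proof}
The function $w=|\widehat u|^2$ is integrable, real analytic and not identically zero, so it is a weight. For $\phi=\sum_ja_je_{t^j}\in\LD$ we have $\phi\,\widehat u=\widehat v$, where $v=\sum_ja_j\big(u(\cdot-t^j)-u\big)$. This function has integral zero, and it vanishes outside a ball $B$ determined by $D$ and the support of $u$. By the Cauchy--Schwarz inequality and Plancherel's identity,
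\begin{equation}\label{CS}
|\phi(\lambda)|^2w(\lambda)=\Big|\int_Be_x(\lambda)v(x)\,dx\Big|^2
\le C\,m(\lambda)\int_B|v|^2dx=\frac{C}{(2\pi)^d}\,m(\lambda)\,\|\phi\|_w^2 .
\end{equation}
Thus $K_ww$ is bounded. The set $\{f<\varepsilon w\}$ is bounded for small $\varepsilon$, so Lemma \ref{absorb} gives $\|\phi\|_w\le C\|\phi\|_f$. Inserting this in \eqref{CS} proves the lemma.
\end{proof}

\begin{proposition}\label{kernel}
Let $f$ be a weight.
\begin{itemize}
\item[(a)] If $f$ satisfies (C1), then for each $k>0$ there is $C$ such that $K_f\le Cm$ on $\{|\lambda|\le k\}$.
\item[(b)] If $f$ satisfies (C2), then $K_f\,f$ is bounded outside a ball.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $u$ be a smooth probability density supported in $\{|x|\le1/k\}$. Then $\widehat u$ decays faster than every power, so Lemma \ref{mult} applies. Moreover $|\widehat u(\lambda)|\ge\operatorname{Re}\widehat u(\lambda)\ge\cos1>0$ for $|\lambda|\le k$.

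(b) The function $\phi_0$ is continuous, and $|\phi_0|^2\asymp f$ outside a ball. By \eqref{weight} it is nonzero and square integrable on $\R^d$. The Paley--Wiener theorem lets us apply Lemma \ref{mult} with $\widehat u=\phi_0$. Hence $K_f|\phi_0|^2$ is bounded, and so is $K_ff$ outside a ball.
\end{proof}

\section{Main Results}\label{mr}

Throughout this section we consider two GRFs with positive spectral densities $f_0$ and $f_1$. We begin with a criterion that requires no regularity of either density.

\begin{thm}\label{core}
The two GRFs are equivalent on the bounded set $D$ if
\begin{equation}\label{H}
H:=\int_{\R^d}K_{f_0}\big(\sqrt{f_1}-\sqrt{f_0}\big)^2\,d\lambda<\infty .
\end{equation}
\end{thm}

\begin{proof}
On the set $\{f_1<f_0/4\}$ we have $f_0\le4(\sqrt{f_1}-\sqrt{f_0})^2$. By \eqref{H} and Lemma \ref{absorb}, there is a constant $C_0$ such that
\begin{equation}\label{lower}
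\|\phi\|_{f_0}\le C_0\|\phi\|_{f_1},\qquad\phi\in\LD .
\end{equation}

Take distinct points $t^1,\dots,t^n\in D\setminus\{0\}$; the origin can be ignored because both fields vanish there. The functions $e_{t^1},\dots,e_{t^n}$ are continuous and linearly independent. So by \eqref{cov}, the values of the two fields at these points have positive definite covariance matrices. An invertible real linear change of coordinates turns these matrices into the identity and $\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2)$, respectively, with $\sigma_j>0$. The same linear combinations $\phi_1,\dots,\phi_n$ of the $e_{t^i}$ are orthonormal in $L^2(f_0)$ and satisfy $\|\phi_j\|_{f_1}=\sigma_j$. The triangle inequality in $L^2(\R^d)$ and \eqref{bessel} give
\begin{equation}\label{key}
\begin{split}
\sum_j(\sigma_j-1)^2
&=\sum_j\Big(\big\|\phi_j\sqrt{f_1}\big\|_{L^2}-\big\|\phi_j\sqrt{f_0}\big\|_{L^2}\Big)^2\\
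&\le\int_{\R^d}\sum_j|\phi_j|^2\big(\sqrt{f_1}-\sqrt{f_0}\big)^2d\lambda\le H .
\end{split}
\end{equation}
Let $p_0$ and $p_1$ be the two Gaussian densities in the new coordinates $y\in\R^n$. Then $\log(p_1/p_0)=\text{const}+\frac12\sum_j(1-\sigma_j^{-2})y_j^2$. Since $\sigma_j^{-1}\le C_0$ by \eqref{lower},
\begin{equation}\label{J}
\begin{split}
\int_{\R^n}(p_1-p_0)\log\frac{p_1}{p_0}\,dy
&=\frac12\sum_j(1-\sigma_j^{-2})(\sigma_j^2-1)\\
&=\frac12\sum_j(1+\sigma_j^{-1})^2(\sigma_j-1)^2\le\frac12(1+C_0)^2H=:L .
\end{split}
\end{equation}
The constant $L$ does not depend on $n$ or on the points.

Now let $P_0$ and $P_1$ be the two laws on $\R^D$. For every $M>1$,
\[
p_1\le Mp_0+\frac{(p_1-p_0)\log(p_1/p_0)}{\log M},
\]
because the last term is nonnegative everywhere and is at least $p_1-p_0$ where $p_1>Mp_0$. Integrating and using \eqref{J}, we get
\[
P_1(A)\le MP_0(A)+\frac{L}{\log M}
\]
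for every event $A$ that depends on finitely many coordinates. These events form an algebra generating the product $\sigma$-field, and the events satisfying the inequality form a monotone class. So the inequality holds for all events. Letting $M\to\infty$ shows that $P_0(A)=0$ implies $P_1(A)=0$. The integral in \eqref{J} is symmetric in $p_0$ and $p_1$, so the converse follows in the same way.
\end{proof}

We can now prove the main theorem of \citet[Theorem 3.5]{SX}. Their statement is the case \eqref{SXcond} below with $D=[-T,T]^d$, and it has \eqref{lower} as an additional hypothesis.

\begin{thm}\label{main1}
Suppose that $f_0$ satisfies (C1). The two GRFs are equivalent on the bounded set $D$ if, for some $k>0$,
\begin{equation}\label{SXcond}
\int_{|\lambda|>k}\Big(\frac{f_1-f_0}{f_0}\Big)^2K_{f_0}\,f_0\,d\lambda<\infty,
\end{equation}
or more generally if
\begin{equation}\label{tail}
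\int_{|\lambda|>k}\Big(\sqrt{f_1/f_0}-1\Big)^2K_{f_0}\,f_0\,d\lambda<\infty .
\end{equation}
\end{thm}

\begin{proof}
Condition \eqref{SXcond} implies \eqref{tail}, since $|\sqrt r-1|\le|r-1|$ for $r\ge0$. The integral in \eqref{tail} is the part of $H$ over $|\lambda|>k$. By Proposition \ref{kernel}(a), the remaining part is at most $C\int m\,(f_0+f_1)\,d\lambda$, which is finite by \eqref{weight}. Theorem \ref{core} applies.
\end{proof}

The explicit form of the criterion \citep[Theorem 3.6]{SX} follows at once.

\begin{thm}\label{main2}
Suppose that $f_0$ satisfies (C1) and (C2). The two GRFs are locally equivalent if \eqref{classical} holds, or more generally if
\begin{equation}\label{root}
\int_{|\lambda|>k}\Big(\sqrt{f_1/f_0}-1\Big)^2d\lambda<\infty\quad\text{for some }k>0 .
\end{equation}
\end{thm}

\begin{proof}
As before, \eqref{classical} implies \eqref{root}. For each bounded $D$, condition \eqref{root} and Proposition \ref{kernel}(b) give \eqref{tail} for large $k$. Theorem \ref{main1} applies.
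\end{proof}

\begin{remark}
Condition \eqref{root} is strictly weaker than \eqref{classical}. Let $f_0$ be as in Theorem \ref{main2}. It is bounded outside a ball, because $\phi_0=\widehat u$ is bounded. For all large $n$, choose symmetric sets $A_n\subset\{n\le|\lambda|<n+1\}$ of volume $n^{-3}$, and put $f_1=f_0\,(1+\sum_nn\mathbf{1}_{A_n})$. Since $\sum_n n\cdot n^{-3}<\infty$, the function $f_1$ is an even weight and \eqref{root} holds. Since $\sum_nn^2\cdot n^{-3}=\infty$, condition \eqref{classical} fails.
\end{remark}

\section{Application}\label{app}

We close by recovering the result of \citet[Theorem 4.1]{SX} on sums of anisotropic fields. Their proof verifies (C2) by constructing an entire function. That construction can be avoided, because \eqref{CS} bounds $K_f$ directly. For positive exponents $\beta_j$ and $\beta'_j$, put
\[
\rho(\lambda)=\sum_{j=1}^d|\lambda_j|^{\beta_j},\qquad
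\tau(\lambda)=\sum_{j=1}^d|\lambda_j|^{\beta'_j},\qquad
\theta=\max_j\frac{\beta_j}{\beta'_j},\qquad Q=\sum_{j=1}^d\frac1{\beta'_j}.
\]

\begin{thm}
Let $X$ and $Y$ be independent GRFs with spectral densities $f=\rho^{-\gamma}$ and $g=\tau^{-\gamma'}$, where $\gamma,\gamma'>0$ are such that both satisfy \eqref{weight}. If $\gamma'>\theta\gamma+Q/2$, then $X$ and $X+Y$ are locally equivalent.
\end{thm}

\begin{proof}
Fix a bounded set $D$ and a smooth probability density $u$ with compact support. The functions $x\mapsto e^{-i\langle x,\lambda\rangle}u(x)$ all have the same support. Applying \eqref{CS} to them gives
\[
|\phi(\lambda)|^2\le C\int_{\R^d}|\phi(\xi)|^2\,|\widehat u(\xi-\lambda)|^2\,d\xi,\qquad\phi\in\LD .
\]
If $\rho(\lambda)\ge1$, then $\rho(\xi)\le C\rho(\lambda)\big(1+\rho(\xi-\lambda)\big)$. By the rapid decay of $\widehat u$,
\[
|\widehat u(\xi-\lambda)|^2\le C\big(1+\rho(\xi-\lambda)\big)^{-\gamma}\le C\,\frac{f(\xi)}{f(\lambda)} .
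\]
Hence $K_ff$ is bounded on $\{\rho\ge1\}$.

On $\{\tau\ge1\}$ we have $\rho\le d\,\tau^\theta$, so $(g/f)^2\le C\tau^{-2(\gamma'-\theta\gamma)}$. This is integrable over $\{\tau\ge1\}$, because the volume of $\{\tau\le r\}$ is a constant multiple of $r^Q$ and $2(\gamma'-\theta\gamma)>Q$. Thus \eqref{SXcond} holds for large $k$ with $f_0=f$ and $f_1=f+g$. As $f$ satisfies (C1), Theorem \ref{main1} completes the proof.
\end{proof}

\end{document}
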